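# Schrödinger bridges as limits of harmonic h-transforms: a proof by a common minorant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlotchevski and Chen proved that the Schrödinger bridge of a jump diffusion is a total-variation limit of $h$-transforms by harmonic functions. We give a short proof by exhibiting one measure that lies below both the bridge and its approximant. The proof yields an explicit error bound. In two complements we remove the assumption that the Schrödinger system is solvable, and we identify the generator of the approximants without hitting times.

## 1. Statement and previous work

### Setting

Let $X$ be the canonical process on $\Omega=D([0,T];\mathbb R^n)$. For probability measures on $\Omega$, write $Q_t$ for the law of $X_t$, $H$ for relative entropy, and
$$d(Q,Q')=\sup_A|Q(A)-Q'(A)|.$$

Let $R$ be a Markov probability measure with transition kernels $K_{s,t}$, and put $K=K_{0,T}$. The *Schrödinger bridge* $\hat P$ minimizes $H(Q|R)$ subject to $Q_0=\rho_0$ and $Q_T=\rho_T$. The minimum is assumed finite. Put
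$$P=\frac{d\rho_0}{dR_0}(X_0)\,R.$$
Under $P$, the pair $(X_0,X_T)$ has law $\rho_0(dx)K(x,dy)$.

For measurable $u$, write $h_u(t,x)=K_{t,T}u(x)$. Suppose $u\ge0$ and $Ku<\infty$ $\rho_0$-a.e., and put $r(u)=\rho_0(Ku>0)$. If $r(u)>0$, the *$h$-transform of $P$ by $h_u$* is the probability measure
$$P^u=\frac{\mathbf 1_{\{Ku(X_0)>0\}}}{r(u)}\,\frac{u(X_T)}{Ku(X_0)}\,P. \tag{1}$$

In [ZC], $R$ is a jump diffusion with space-time generator
$$\mathcal L\phi=\partial_t\phi+b\cdot\nabla\phi+\tfrac12\operatorname{tr}(\sigma\sigma^{\top}\nabla^2\phi)+\int\big[\phi(t,x+\gamma)-\phi-\mathbf 1_{|z|\le1}\gamma\cdot\nabla\phi\big]\nu(dz).$$
Here $\nu$ is a Lévy measure and $\gamma=\gamma(t,x,z)$. The coefficients are measurable, and $b$, $\sigma$ and $\sup_z|\gamma|/(1\wedge|z|)$ are locally bounded. A function $h$ is *harmonic* if $h,\nabla h,\nabla^2h$ are continuous on $[0,T]\times\mathbb R^n$, and if $\partial_th$ is continuous and $\mathcal Lh=0$ on $(0,T)\times\mathbb R^n$.

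The approximation theorem of [ZC] has two hypotheses, the first being a standing assumption of that paper.

* **(F)** $\hat P=f(X_0)g(X_T)R$ for measurable $f,g:\mathbb R^n\to[0,\infty)$.
* **(A3)** $h_u$ is harmonic for every $u\in C_c^\infty(\mathbb R^n)$.

### The theorem

**Theorem 1.** *Assume (F). Let $v_k$ be measurable, with $0\le v_k\le g$ and $v_k\to g$ pointwise. Let $u_k\ge0$ be bounded and measurable, with $\varepsilon_k:=\|u_k-v_k\|_{L^1(R_T)}\to0$. Then*
$$r(u_k)\to1\qquad\text{and}\qquad d(P^{u_k},\hat P)\to0.$$
*More precisely, whenever $r(u_k)>0$ and $M>0$,*
$$d(P^{u_k},\hat P)\le \rho_0(f>M)+M\varepsilon_k+\int\Big(1-\frac{v_k}{g}\Big)\,d\rho_T. \tag{2}$$
*Such sequences exist with $u_k\in C_c^\infty(\mathbb R^n)$, chosen using only $g$ and $R_T$. Hence, under (A3), $\hat P$ is a total-variation limit of $h$-transforms by harmonic functions.*

This contains the main theorem of [ZC], Theorem 4.4, including its particular sequence. The smooth functions $g_k$ and simple functions $g_k'\uparrow g$ used there take values in $[0,k]$. By their definition they differ by at most $k^{-2}$ outside a set of $R_T$-measure at most $2k^{-3}$. So Theorem 1 applies with $u_k=g_k$, $v_k=g_k'$ and $\varepsilon_k\le3k^{-2}$.

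### Previous work and what is new

The only earlier proof I know is that of [ZC]. The sequel [ZC2] assumes harmonicity of the potential when deriving the dynamics of the bridge. Sufficient conditions for (F) are surveyed in [L, §2].

There are three obstacles: $g$ need not be $R_T$-integrable, the denominator $Ku_k$ can be small or zero, and the normalization $r(u_k)$ varies. The proof in [ZC, Lemma 4.3 and Theorem 4.4] arranges summable errors and applies Borel–Cantelli repeatedly, to get almost sure convergence of the numerators and then of the denominators. It then proves $r(u_k)\to1$ by Fatou's lemma and concludes by Scheffé's lemma.

Here Lemma 2 replaces that whole chain. Numerator, denominator and normalization are never treated separately, and the $u_k$ need not converge almost everywhere. The bound (2) is new, and no rate is required of $\varepsilon_k$. Both proofs use the textbook approximation of a bounded function by smooth ones.

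Bounding total variation through a common minorant is a classical device going back to Doeblin. For a single starting point, estimates like Lemma 2 are familiar from the stability of Bayesian posteriors [S]. The useful feature here is the denominator $K(u\vee g)$. It keeps the error from each starting point at most $1$, so the error can be integrated with no lower bound on $Ku$ or $Kg$.

Section 2 is the complete proof. Sections 3 and 4 are complements and are not used in it.

## 2. The proof

**Lemma 2.** *Let $u,g\ge0$ be measurable, with $Ku<\infty$ and $0<Kg<\infty$ $\rho_0$-a.e. Put*
$$\Delta=\int\frac{K|u-g|}{K(u\vee g)}\,d\rho_0 .$$
*Then $r(u)\ge1-\Delta$. If $r(u)>0$, then $d(P^u,P^g)\le\Delta$.*

*Proof.* The measure
$$m=\frac{(u\wedge g)(X_T)}{K(u\vee g)(X_0)}\,P$$
has mass $\int K(u\wedge g)/K(u\vee g)\,d\rho_0=1-\Delta$. This integrand is at most $\mathbf 1_{\{Ku>0\}}$, so $1-\Delta\le r(u)$ and $m$ is carried by $\{Ku(X_0)>0\}$.

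Comparing numerators and denominators with (1), and using $r\le1$, gives $m\le P^u$ and $m\le P^g$. Thus $P^u-m$ and $P^g-m$ are positive measures of mass $\Delta$, and they differ by at most $\Delta$ on any event. ∎

*Proof of Theorem 1.* The time-zero marginal of (F) is $\rho_0=(f\cdot Kg)\,R_0$. Hence $0<Kg<\infty$ $\rho_0$-a.e., and substituting in (1) gives $P^g=\hat P$.

Apply Lemma 2 with $u=u_k$. The integrand of $\Delta$ is at most $1$, and also at most $\big(K|u_k-v_k|+K(g-v_k)\big)/Kg$. Use the first bound on $\{f>M\}$ and the second on $\{f\le M\}$:
$$
\begin{aligned}
\Delta&\le\rho_0(f>M)+M\int K|u_k-v_k|\,dR_0+\int f\,K(g-v_k)\,dR_0\\
&=\rho_0(f>M)+M\varepsilon_k+\int(1-v_k/g)\,d\rho_T .
\end{aligned}
$$
The equality uses $R_0K=R_T$ and (F), which also shows that $g>0$ $\rho_T$-a.e. This proves (2). Let $k\to\infty$, using bounded convergence, and then let $M\to\infty$. We get $\Delta\to0$, which gives both limits.

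For existence, take $v_k=g\wedge k$. For any finite Borel measure on $\mathbb R^n$, the nonnegative $C_c^\infty$ functions are dense in the nonnegative $L^1$ functions. So we can choose such a function $u_k$ with $\varepsilon_k\le1/k$. ∎

**Sharpness.** Lemma 2 is an equality for $u=g\mathbf 1_A$, since then $P^u(X_T\notin A)=0$ and $P^g(X_T\notin A)=\Delta$.

**Intermediate times** ([ZC, Theorem 4.5]). By the Markov property, the $P$-density of $P^u$ on $\mathcal F_t$ is
$$Z^u_t=\frac{\mathbf 1_{\{Ku(X_0)>0\}}}{r(u)}\,\frac{h_u(t,X_t)}{h_u(0,X_0)}.$$
Therefore $\sup_t\|Z_t^{u_k}-Z_t^g\|_{L^1(P)}\le2\,d(P^{u_k},\hat P)\to0$. Suppose also, as in [ZC], that $v_k\uparrow g$ and $\sum_k\varepsilon_k<\infty$. Then $h_{v_k}\uparrow h_g$ and
$$E_R\sum_k|h_{u_k}-h_{v_k}|(t,X_t)\le\sum_k\varepsilon_k<\infty.$$
So $h_{u_k}(t,X_t)\to h_g(t,X_t)$ almost surely, for each $t$.

## 3. Complement: removing (F)

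Hypothesis (F) can fail. Let $R$ be a Poisson process, with $R_0=\rho_0=\rho_T$ uniform on $\{0,1\}$. Paths are nondecreasing, so $\hat P$ is uniform on the two constant paths. A product density would need $f(0)g(1)>0$, and so would also charge paths from $0$ to $1$.

The approximation nevertheless holds without (F).

**Theorem 3.** *Assume only that $\hat P$ exists. Then there are $\psi_k\in C_c^\infty$ with $H(\hat P\,|\,P^{\exp\psi_k})\to0$, and nonnegative $u_k\in C_c^\infty$ with $d(P^{u_k},\hat P)\to0$.*

Under (A3), all these measures are harmonic $h$-transforms, because $e^{\psi_k}-1\in C_c^\infty$.

The entropy statement is a form of the known dual equality for the Schrödinger problem [L, §2]. We prove it directly, by a penalized version of Csiszár's method of imposing finitely many moment constraints [C]. We use Pinsker's inequality $2d^2\le H$. We also use that, on a Polish space, $H(\cdot|P)$ is weakly lower semicontinuous with compact sublevel sets [DE, Lemma 1.4.3].

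*Proof.* If $Q_0=\rho_0$, then $H(Q|R)=H(\rho_0|R_0)+H(Q|P)$. So $c:=H(\hat P|P)<\infty$ is the minimum of $H(\cdot|P)$ under the two marginal constraints.

Fix $\phi_1,\phi_2,\ldots\in C_c^\infty$, uniformly dense in $C_0(\mathbb R^n)$. For $a\in\mathbb R^k$ put
$$\psi_a=\sum_{i\le k}a_i\phi_i,\qquad \ell_a=\psi_a(X_T)-\log Ke^{\psi_a}(X_0),\qquad Q^a=e^{\ell_a}P=P^{\exp\psi_a}.$$
As $\ell_a$ is bounded, $H(\hat P|Q^a)=c-E_{\hat P}\ell_a$. This is a smooth nonnegative function of $a$, so $H(\hat P|Q^a)+|a|^2/(2k)$ has a minimizer $a$. Write $\psi_k$ and $Q^{(k)}$ for the corresponding $\psi_a$ and $Q^a$. The first-order condition is
$$\int\phi_i\,d\rho_T-\int\phi_i\,dQ^{(k)}_T=a_i/k\qquad(i\le k). \tag{3}$$
Multiply by $a_i$ and sum. Since $\hat P$ and $Q^{(k)}$ both start from $\rho_0$, this gives $E_{\hat P}\ell_a-E_{Q^{(k)}}\ell_a=|a|^2/k$. Equivalently,
$$H(\hat P|Q^{(k)})+H(Q^{(k)}|P)+|a|^2/k=c. \tag{4}$$

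By (4), the sequence $Q^{(k)}$ is relatively compact, and the right side of (3) is at most $\sqrt{c/k}$ in absolute value. The maps $X_0$ and $X_T$ are continuous on $\Omega$, so every limit point has marginals $\rho_0$ and $\rho_T$. Lower semicontinuity gives $\liminf H(Q^{(k)}|P)\ge c$. Now (4) forces $H(\hat P|Q^{(k)})\to0$, and Pinsker's inequality gives $d(Q^{(k)},\hat P)\to0$.

Finally, choose $\chi_k\in C_c^\infty$ with $0\le\chi_k\le1$ and $\int(1-\chi_k)\,dQ_T^{(k)}<1/k$. Put $u_k=\chi_ke^{\psi_k}$. Lemma 2, with $e^{\psi_k}$ in place of $g$, gives $r(u_k)>0$ and $d(P^{u_k},Q^{(k)})<1/k$. ∎

## 4. Complement: the dynamics of a harmonic h-transform

Let $h=h_u\ge0$ be harmonic, with $r(u)>0$. This covers the approximants above, and also $\hat P=P^g$ when $h_g$ is harmonic. Put $\mathcal L^h\phi=\mathbf 1_{\{h>0\}}\mathcal L(h\phi)/h$. Expanding the product and using $\mathcal Lh=0$ shows that, on $\{h>0\}$, this is $\mathcal L$ with $\nu$ and $b$ replaced by
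$$\nu^h(dz)=\frac{h(t,x+\gamma)}{h(t,x)}\nu(dz),\qquad b^h=b+\sigma\sigma^\top\nabla\log h+\int_{|z|\le1}\Big(\frac{h(t,x+\gamma)}{h(t,x)}-1\Big)\gamma\,\nu(dz).$$

For $h>0$ the next result is classical [PR]. In [ZC, Theorem 3.8], zeros of $h$ are handled by a sequence of hitting times. The minimum principle makes these unnecessary.

**Proposition 4.** *Assume (A1) of [ZC]: $P=\int P^{0,x}\rho_0(dx)$, where $(P^{s,x})$ is a strong Markov family with kernels $K_{s,t}$ solving the martingale problem for $\mathcal L$ on $C_c^{1,2}$. Then the measures*
$$Q^{s,x}=\frac{h(T,X_T)}{h(s,x)}P^{s,x}\qquad(h(s,x)>0)$$
*form a strong Markov family solving the martingale problem for $\mathcal L^h$. The measure $P^u$ is the mixture of the $Q^{0,x}$ with initial law $\rho_0(\,\cdot\mid h(0,\cdot)>0)$.*

*Proof.* The last assertion is (1). Set $Q^{s,x}=0$ when $h(s,x)=0$, so that $h(T,X_T)P^{s,x}=h(s,x)Q^{s,x}$ always. Let $\tau\in[s,T]$ be a stopping time, $A\in\mathcal F_\tau$, and $G\ge0$ a functional of the path after $\tau$. Then
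$$E^{s,x}[\mathbf 1_A\,G\,h(T,X_T)]=E^{s,x}[\mathbf 1_A\,h(\tau,X_\tau)\,Q^{\tau,X_\tau}(G)].$$
Taking $G=1$ shows that $Q^{s,x}$ has density $h(\tau,X_\tau)/h(s,x)$ on $\mathcal F_\tau$. General $G$ then gives the strong Markov property.

Let $\phi\in C_c^{1,2}$ and $C=\sup|\phi|$. At a zero of $h$ with $0<t<T$, both functions $h(C\pm\phi)\ge0$ attain a global minimum. Their first derivatives vanish there, their Hessians are positive semidefinite, and their jump increments are nonnegative. So $0\le\mathcal L(h(C\pm\phi))=\pm\mathcal L(h\phi)$ at that point. Consequently
$$\mathcal L(h\phi)=h\,\mathcal L^h\phi\quad\text{on all of }(0,T)\times\mathbb R^n.$$
For $s\le t_1\le t_2\le T$ and $A\in\mathcal F_{t_1}$, the martingale problem applied to $\psi=h\phi$ now gives
$$E^{s,x}\big[\mathbf 1_A\big(\psi(t_2,X_{t_2})-\psi(t_1,X_{t_1})\big)\big]=\int_{t_1}^{t_2}E^{s,x}\big[\mathbf 1_A(h\,\mathcal L^h\phi)(t,X_t)\big]\,dt. \tag{5}$$
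After division by $h(s,x)$, this is the required martingale identity under $Q^{s,x}$.

It remains to justify (5), since $\psi$ is $C^1$ in time only on $(0,T)$. Its time derivative is bounded, by $\mathcal Lh=0$ and the local bounds on the coefficients. Apply the martingale problem to $\psi_\delta(t,x)=\psi(\delta T+(1-2\delta)t,x)$ and let $\delta\downarrow0$.

For domination, fix $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi\ge\sup_t|\psi(t,\cdot)|$. Then $|\mathcal L\psi_\delta|\le C'+\mathcal L\chi$ with $C'$ independent of $\delta$. On the support of $\chi$ this follows from local boundedness. Off that support, only the term $\int\psi_\delta(t,x+\gamma)\nu(dz)$ survives. The martingale problem for $\chi$ shows that the majorant is $dt\otimes P^{s,x}$-integrable along $X$. This justifies both the limit and the use of Fubini's theorem. ∎

**The SDE form** ([ZC, Corollary 3.10]) follows by the standard argument, which we include for completeness. Suppose $X$ has law $P$ and solves
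$$dX=b\,dt+\sigma\,dB+\int_{|z|\le1}\gamma\,\tilde N(dt,dz)+\int_{|z|>1}\gamma\,N(dt,dz),$$
with $B$ a Brownian motion and $N$ a Poisson measure of intensity $\nu(dz)dt$. Write $Z_t=Z_t^u=w\,h(t,X_t)$, where $w$ depends only on $X_0$. Itô's formula and $\mathcal Lh=0$ give $dZ=\alpha\cdot dB+\int\beta\,\tilde N(dt,dz)$, where
$$\alpha=w\,\sigma^\top\nabla h,\qquad \beta=w\,[h(t,X_{t-}+\gamma)-h(t,X_{t-})].$$
So $Z$ is a nonnegative local martingale with $EZ_T=EZ_0=1$, and hence a martingale.

Weight the underlying probability by $Z_T$, so that $X$ has law $P^u$. Girsanov's theorem for absolutely continuous changes of measure [JS, III.3.11 and III.3.17] says that $B^h=B-\int\alpha/Z_-\,dt$ is then a Brownian motion, and that $N$ has compensator $(1+\beta/Z_-)\nu(dz)dt=\nu^h(dz)dt$. Substitution gives the same SDE with $b^h$, $B^h$ and $N-\nu^h dt$ in place of $b$, $B$ and $\tilde N$.
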